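# Band edges in two dimensions are isolated: a proof by compactness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Filonov and Kachkovskiy proved that each band function of a two-dimensional periodic elliptic operator attains its minimum and its maximum at only finitely many quasimomenta. We give a short proof of the full theorem, with variable metric and arbitrary magnetic and electric potentials. It rests on Rellich's theorem, the Riemann–Lebesgue lemma, and the fact that a compact analytic subset of $\mathbb C^2$ is finite. It needs no resolvent estimates and does not use absolute continuity of the spectrum. The same argument extends the theorem to unbounded potentials and a class of measurable metrics.

## 1. Introduction

Let $\Gamma\subset\mathbb R^2$ be a lattice, $\Gamma'=\{m\in\mathbb R^2: m\cdot\gamma\in2\pi\mathbb Z\text{ for all }\gamma\in\Gamma\}$ its dual, and $\mathbb T=\mathbb R^2/\Gamma$. With $D=-i\nabla$, consider
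$$H=(D-A)\cdot g\,(D-A)+V .$$
Here $g\in C^2(\mathbb T)$ takes values in the real symmetric positive definite $2\times2$ matrices, $A\in C^1(\mathbb T;\mathbb R^2)$, and $V\in L^\infty(\mathbb T;\mathbb R)$.

For $k\in\mathbb R^2$, the operator $H(k)=e^{-ik\cdot x}He^{ik\cdot x}$ with domain $W^{2,2}(\mathbb T)$ is self-adjoint in $L^2(\mathbb T)$. Its eigenvalues $\lambda_1(k)\le\lambda_2(k)\le\cdots$ are the *band functions*. They are $\Gamma'$-periodic. A simple eigenvalue, and a suitable choice of its eigenfunction, depend smoothly on $k$.

**Theorem 1.** *For every $\lambda\in\mathbb R$ there are, modulo $\Gamma'$, only finitely many $k\in\mathbb R^2$ such that either*

1. *$\lambda$ is a multiple eigenvalue of $H(k)$, or*
2. *$\lambda=\lambda_j(k)$ is a simple eigenvalue of $H(k)$ and $\nabla\lambda_j(k)=0$.*

*In particular, if $\lambda$ is the minimum or the maximum of a band function $\lambda_j$, then $\{k\in\mathbb R^2/\Gamma':\lambda_j(k)=\lambda\}$ is finite.*

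### Previous results

The last assertion is the main theorem of Filonov and Kachkovskiy [FK]. Theirs is the only proof at this generality that I know of. It proceeds as follows.

- The equation is linearized in $k_1$, giving a non-self-adjoint operator $T_1(k_2)$. Its spectrum is discrete by the proof of absolute continuity in [BS].
- Analytic discriminants are built from the Riesz projections of $T_1(k_2)$.
- Two resolvent estimates at complex quasimomenta are derived from a formula for the inverse of the Pauli operator.
- One estimate, on a "brick wall" of contours, is used in a homotopy to the free operator. It shows that $T_1(k_2)$ has simple spectrum for special $k_2$.
- The other is used to continue the discriminants along a path to real $k_2$, with a separate argument for exceptional values.

Among related results, Liu [L] proved an analogue for discrete Schrödinger operators through irreducibility of Fermi varieties. Tao and Yang [TY] proved that the gap edges of $-\Delta+V$ are isolated and nondegenerate for *generic* $V$, in every dimension $d\ge2$. Neither result implies Theorem 1.

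### What is new

Sections 2 and 3 prove Theorem 1 without the five steps above. We consider all complex "double" quasimomenta at once. They form an analytic set. One weak limit shows that, far from $\mathbb R^2$, this set lies in a union of small disjoint balls. The rest of it is then a compact analytic set modulo $\Gamma'$, and hence finite. The absence of constant band functions, which [FK] uses as an input, is a consequence here.

Section 4 is not needed for Theorem 1. It extends the theorem to $A\in L^r$, $V\in L^{r/2}$ and measurable $g$ with $\det g\in W^{1,r}$, where $r>2$. An extension to rough coefficients was anticipated in the introduction of [FK].

### Borrowed ideas

That an extremum produces a double root in $k_1$ is the main observation of [FK]. The use of large imaginary quasimomenta goes back to Thomas [T]. That complex Fermi curves approach the free curve at infinity is familiar from [K, FKT], from [O] for small magnetic potentials, and from [S] for Dirac operators. From Schmidt [S] I take the device of shifting two components by different dual lattice vectors, so that their coupling oscillates. The passage to a first-order system for $(\partial u,\bar\partial u)$ and the gauge factor $e^f$ are classical; compare [BU, BS]. No result of these works is used below.

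### Two classical facts

Besides basic elliptic and Fredholm theory, we use the following.

**(A) Compact analytic sets** [R, Theorem 14.3.1]. *Suppose that a compact set $K\subset\mathbb C^n$ is, near each of its points, the common zero set of finitely many holomorphic functions. Then $K$ is finite.*

**(B) Isothermal coordinates.** *There are a $C^2$ diffeomorphism $\Psi$ of $\mathbb R^2$ and an invertible matrix $T$ such that $\Psi(x)-Tx$ is $\Gamma$-periodic and $\Psi'g\,(\Psi')^{t}=\rho I$ for a scalar function $\rho>0$.*

Fact (B) is the uniformization of the torus. The condition on $\Psi'$ is a Beltrami equation. It has a quasiconformal solution $\Psi:\mathbb C\to\mathbb C$, unique up to $\Psi\mapsto\alpha\Psi+\beta$, which is a $C^2$ diffeomorphism when $g\in C^2$ [AIM, Chapters 5 and 15]. By uniqueness, $\Psi(x+\gamma)=\alpha_\gamma\Psi(x)+\beta_\gamma$ for $\gamma\in\Gamma$. A nonzero translation has no fixed point, so $\alpha_\gamma=1$, and then $\beta_\gamma=T\gamma$ for a real-linear $T$. Since $\Psi$ is onto and $\Psi-T$ is bounded, $T$ is invertible.

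## 2. Double quasimomenta

Write $D_\pm=D_1\pm iD_2$, and $k_\pm=k_1\pm ik_2$ for $k\in\mathbb C^2$. Then $D_+D_-=-\Delta$, and $(k_+,k_-)$ are linear coordinates on $\mathbb C^2$ with
$$|k_+-\overline{k_-}|=2\,|\operatorname{Im}k| .\tag{1}$$
Norms and inner products are those of $L^2(\mathbb T)$. In this section we study
$$L=D_+D_-+aD_-+bD_++c,\qquad a,b,c\in L^\infty(\mathbb T;\mathbb C).\tag{2}$$

Let $S$ be the set of $k\in\mathbb C^2$ for which $Lu=0$ has two linearly independent solutions of the form
$$u=e^{ik\cdot x}(ix_1u_0+u_1),\qquad u_0,u_1\in W^{2,2}(\mathbb T).\tag{3}$$
Clearly $S+\Gamma'=S$.

**Proposition 2.** *The set $S\cap\mathbb R^2$ is finite modulo $\Gamma'$.*

*Proof.* For fixed $k$, the function (3) determines the periodic pair $U=(u_0,u_1)$. On such pairs $D_\pm$ act as the commuting operators
$$Q_\pm(k)=D_\pm+k_\pm+N,\qquad N=\begin{pmatrix}0&0\\1&0\end{pmatrix}.$$
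Thus $S=\{k:\dim\ker L(k)\ge2\}$, where
$$L(k)=Q_+(k)Q_-(k)+aQ_-(k)+bQ_+(k)+c\ :\ W^{2,2}(\mathbb T;\mathbb C^2)\to L^2(\mathbb T;\mathbb C^2).$$

**Step 1. $S$ is a closed analytic subset of $\mathbb C^2$.**

The operator $L(k)$ is polynomial in $k$. It is a compact perturbation of $1-\Delta$, so it is Fredholm of index zero. Fix $k^0\in\mathbb C^2$ and let $d=\dim\ker L(k^0)$. Split the domain as $X\oplus\ker L(k^0)$ and the target as $\operatorname{ran}L(k^0)\oplus Y$, and let $L_{rs}(k)$ be the corresponding blocks.

For $k$ near $k^0$ the block $L_{11}(k)$ is invertible. Hence $\ker L(k)$ is isomorphic to the kernel of the holomorphic $d\times d$ matrix $L_{22}-L_{21}L_{11}^{-1}L_{12}$. So near $k^0$ the set $S$ is empty if $d\le1$. Otherwise it is the common zero set of the minors of order $d-1$ of this matrix.

**Step 2. At infinity, $S$ approaches a shifted lattice.**

Let $a_0,b_0$ be the mean values of $a,b$. The sets $\Gamma'_\pm=\{m_\pm:m\in\Gamma'\}$ are lattices in $\mathbb C$, so
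$$Z=\{k\in\mathbb C^2:\ k_++a_0\in\Gamma'_+,\ \ k_-+b_0\in\Gamma'_-\}$$
is a translate of a lattice in $\mathbb C^2$. Also $Z+\Gamma'=Z$.

*Claim: if $k^\nu\in S$ and $|\operatorname{Im}k^\nu|\to\infty$, then $\operatorname{dist}(k^\nu,Z)\to0$.*

It suffices to prove this along a subsequence. Choose $m^\nu,n^\nu\in\Gamma'$ and a bounded sequence $\kappa^\nu\in\mathbb C^2$ with
$$k^\nu_+=m^\nu_++\kappa^\nu_+,\qquad k^\nu_-=n^\nu_-+\kappa^\nu_- .$$
By (1), $|m^\nu-n^\nu|=2|\operatorname{Im}k^\nu|+O(1)\to\infty$. We may assume that $\kappa^\nu\to\kappa$. Translation by $k^\nu-\kappa^\nu$ preserves $Z$, so we have to show that $\kappa\in Z$.

For $U\in\ker L(k^\nu)$ put
$$v=e^{im^\nu\cdot x}\,Q_-(k^\nu)U,\qquad w=e^{in^\nu\cdot x}\,Q_+(k^\nu)U .$$
Integration by parts gives, for any $k$,
$$\langle Q_+(k)U,U\rangle-\langle U,Q_-(k)U\rangle=\big\langle(k_+-\overline{k_-}+N-N^*)U,\,U\big\rangle .$$
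Since $\|N-N^*\|=1$, this and (1) yield
$$\big(2|\operatorname{Im}k^\nu|-1\big)\|U\|\le\|v\|+\|w\| .\tag{4}$$
Multiplying $L(k^\nu)U=0$ by $e^{im^\nu\cdot x}$ and by $e^{in^\nu\cdot x}$ gives, respectively,
$$\begin{aligned}
\big(Q_+(\kappa^\nu)+a\big)v&=-e^{i(m^\nu-n^\nu)\cdot x}\,b\,w-e^{im^\nu\cdot x}\,c\,U,\\
\big(Q_-(\kappa^\nu)+b\big)w&=-e^{i(n^\nu-m^\nu)\cdot x}\,a\,v-e^{in^\nu\cdot x}\,c\,U .
\end{aligned}\tag{5}$$

By (4), the map $U\mapsto(v,w)$ is injective for large $\nu$. Since $k^\nu\in S$, its range contains two orthonormal vectors. Fix such a pair for each large $\nu$. Let $(v_\nu,w_\nu)$ denote either of the two resulting sequences, and $U_\nu$ its preimage.

By (4), $\|U_\nu\|\to0$. By (5), $D_+v_\nu$ and $D_-w_\nu$ are bounded in $L^2$. Parseval's identity gives $\|D_\pm\phi\|=\|\nabla\phi\|$, so $(v_\nu,w_\nu)$ is bounded in $W^{1,2}$. By Rellich's theorem we may assume that it converges in $L^2$ to some $(v_\infty,w_\infty)\in W^{1,2}$.

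The right-hand sides of (5) now tend weakly to zero. Indeed, the first equals $-e^{i(m^\nu-n^\nu)\cdot x}\,b\,w_\infty+o(1)$ in $L^2$, so the Riemann–Lebesgue lemma applies. The second is treated in the same way. Hence $(v_\infty,w_\infty)$ lies in
$$\ker\big(Q_+(\kappa)+a\big)\oplus\ker\big(Q_-(\kappa)+b\big).\tag{6}$$
Strong limits preserve orthonormality, so the space (6) has dimension at least two.

It remains to compute these kernels. Solve $-\Delta h=a-a_0$ on $\mathbb T$ and put $f=D_-h$. Then $D_+f=a-a_0$, and $f\in W^{1,4}(\mathbb T)\subset C(\mathbb T)$ by elliptic regularity. If $(Q_+(\kappa)+a)v=0$, then $\phi=e^fv$ satisfies $(Q_+(\kappa)+a_0)\phi=0$. In Fourier coefficients,
$$(m_++\kappa_++a_0+N)\,\widehat\phi(m)=0\qquad(m\in\Gamma').$$
This $2\times2$ matrix is invertible unless $m_++\kappa_++a_0=0$. That happens for at most one $m$, and the matrix is then $N$, whose kernel is one-dimensional.

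So the first summand in (6) has dimension at most one, and it vanishes unless $\kappa_++a_0\in\Gamma'_+$. In the same way, the second has dimension at most one, and it vanishes unless $\kappa_-+b_0\in\Gamma'_-$. Both summands must be nonzero. Therefore $\kappa\in Z$, and the Claim is proved.

**Step 3. Conclusion.**

Choose $\varepsilon>0$ so that the open $\varepsilon$-balls centred at the points of $Z$ are pairwise disjoint. By Step 2 there is $R>0$ such that every point of $S$ outside the tube $\{|\operatorname{Im}k|<R\}$ lies in one of these balls. Let $G$ be the union of the tube and those balls that meet it. Then $G$ is open and $\Gamma'$-invariant, and $\operatorname{Im}k$ is bounded on $G$.

A point of $S\setminus G$ lies in a ball disjoint from $G$. Therefore $S\cap G=S\cap\overline G$, and this set is compact modulo $\Gamma'$.

Let $\gamma_1,\gamma_2$ be a basis of $\Gamma$. The map $k\mapsto(e^{ik\cdot\gamma_1},e^{ik\cdot\gamma_2})$ identifies $\mathbb C^2/\Gamma'$ biholomorphically with $(\mathbb C\setminus\{0\})^2$. The image of $S\cap G$ is a compact subset of $\mathbb C^2$. It is analytic near each of its points, by Step 1 and because $G$ is open. By (A) it is finite. Since $\mathbb R^2\subset G$, the proposition follows. ∎

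## 3. Proof of Theorem 1

Fix $\lambda$ and pass to the coordinates $y=\Psi(x)$ of (B). A function is $\Gamma$-periodic in $x$ exactly when it is $T\Gamma$-periodic in $y$. By the chain rule, $\rho^{-1}(H-\lambda)$ equals $-\Delta_y$ plus lower-order terms with bounded periodic coefficients. So it is an operator $L$ of the form (2) for the lattice $T\Gamma$. Let $S$ be the corresponding set.

Put $\tilde k=(T^t)^{-1}k$ and $\tau=T^te_1$, where $e_1=(1,0)$. Since $y-Tx$ is periodic,
$$k\cdot x-\tilde k\cdot y\quad\text{and}\quad\tau\cdot x-y_1\quad\text{are periodic.}\tag{7}$$
The map $k\mapsto\tilde k$ takes $\Gamma'$ onto $(T\Gamma)'$. By Proposition 2, it therefore suffices to show that $\tilde k\in S$ in both cases of the theorem.

*Case 1.* Two independent eigenfunctions $\phi$ of $H(k)$ give two independent solutions $e^{ik\cdot x}\phi$ of $Hu=\lambda u$.

*Case 2.* For small real $t$, choose eigenfunctions $\phi_t\ne0$ of $H(k+t\tau)$, with eigenvalue $\lambda_j(k+t\tau)$, that depend smoothly on $t$. Differentiate
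$$\big(H-\lambda_j(k+t\tau)\big)\big(e^{i(k+t\tau)\cdot x}\phi_t\big)=0$$
at $t=0$. Since $\nabla\lambda_j(k)=0$, both
$$e^{ik\cdot x}\phi_0\qquad\text{and}\qquad e^{ik\cdot x}\big(i(\tau\cdot x)\phi_0+\dot\phi_0\big)$$
solve $Hu=\lambda u$. They are independent because $(\tau\cdot x)\phi_0$ is not periodic.

In either case, (7) shows that the two solutions have the form $e^{i\tilde k\cdot y}(iy_1u_0+u_1)$ with periodic $u_0,u_1$. Hence $\tilde k\in S$.

Finally, let $\lambda_j$ attain an extremum $\lambda$ at $k$. Either $\lambda$ is a multiple eigenvalue of $H(k)$, or $\lambda_j$ is smooth near $k$ and its gradient vanishes there. This gives the last assertion. ∎

## 4. A complement: rough coefficients

**Theorem 3.** *Let $g$ be periodic, real symmetric, measurable, bounded and uniformly positive definite. Suppose that, for some $r>2$,*
$$\det g\in W^{1,r}(\mathbb T),\qquad A\in L^r(\mathbb T;\mathbb R^2),\qquad V\in L^{r/2}(\mathbb T;\mathbb R).$$
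*Define $H(k)$ by its quadratic form on $W^{1,2}(\mathbb T)$. Then the conclusions of Theorem 1 hold.*

*Proof.* **(a)** We first check that Proposition 2 holds for $a,b\in L^r$ and $c\in L^{r/2}$, for any $r>2$, with weak solutions and $u_0,u_1\in W^{1,2}$ in (3).

Define $p\in(1,2)$ by $1/p=1/2+1/r$. The lower-order terms of $L(k)$ map $W^{1,2}$ boundedly into $L^p$, which embeds compactly in $W^{-1,2}$. So Step 1 applies to $L(k):W^{1,2}\to W^{-1,2}$.

In Step 2, (4) is unchanged and (5) holds in distributions. We have $\|U_\nu\|\to0$ and
$$Q_+(\kappa^\nu)\big(e^{im^\nu\cdot x}U_\nu\big)=e^{i(m^\nu-n^\nu)\cdot x}w_\nu ,$$
so $e^{im^\nu\cdot x}U_\nu$ is bounded in $W^{1,2}$. Hence $U_\nu\to0$ in every $L^s$ with $s<\infty$, and $cU_\nu\to0$ in $L^p$. By (5) and the Calderón–Zygmund inequality, $(v_\nu,w_\nu)$ is bounded in $W^{1,p}$, which still embeds compactly in $L^2$. We pass to the limit in (5) as before, now in distributions. The kernels in (6), taken in $W^{1,p}$, are computed as before, with $f\in W^{1,r}\subset C$. Step 3 is unchanged.

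**(b)** Next we reduce $Hu=\lambda u$ to this case. The construction in (B) gives a quasiconformal $\Psi$, with $\Psi-T$ periodic and $\Psi'g(\Psi')^t=\rho I$ almost everywhere. Put $\Phi=\Psi^{-1}$ and $J=\det\Phi'$. We use these standard properties of quasiconformal maps [AIM, Chapters 3 and 5]:

- composition with $\Phi$ or $\Psi$ preserves $W^{1,2}_{\rm loc}$, and the chain rule and change of variables are valid;
- $|\Phi'|^2\le CJ$, and $J\in L^t_{\rm loc}$ for some $t>1$.

Taking determinants gives $\rho=\sqrt{\det g}\,\det\Psi'$. So in the variable $y$ the weak equation reads
$$(D-\tilde A)\cdot\sigma(D-\tilde A)u+\tilde Vu=0,$$
where
$$\sigma=\sqrt{\det g}\circ\Phi,\qquad \tilde A=(\Phi')^t(A\circ\Phi),\qquad \tilde V=J\,\big((V-\lambda)\circ\Phi\big).$$

Let $s=r/2$. For $F\in L^s(\mathbb T)$, Hölder's inequality gives
$$J\,(F\circ\Phi)=\big(J^{1/s}F\circ\Phi\big)\,J^{1-1/s}\in L^q_{\rm loc},\qquad \frac1q=\frac1s+\frac{1-1/s}{t}<1 .$$
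Apply this to $F=|A|^2$, $|\nabla\det g|^2$ and $V-\lambda$. It shows that $\tilde A,\nabla\sigma\in L^{2q}$ and $\tilde V\in L^q$ on $\mathbb R^2/T\Gamma$.

Write $\tilde A=B+\nabla\theta$, where $\theta\in W^{1,2q}$ is real and periodic and $\operatorname{div}B=0$. Multiplication by $e^{\pm i\theta}$ or $\sigma^{\pm1}$ preserves $W^{1,2}_{\rm loc}$. So the equation is equivalent to $L(e^{-i\theta}u)=0$, where
$$L=-\Delta-2B\cdot D+|B|^2+\sigma^{-1}(D\sigma)\cdot(D-B)+\sigma^{-1}\tilde V .$$
This operator is covered by (a), with $2q>2$ in place of $r$.

**(c)** The argument of Section 3 now applies, since the periodic factor $e^{-i\theta}$ preserves the form (3). In Case 2, the eigenvalue and $\phi_t\in W^{1,2}(\mathbb T)$ are smooth in $t$ by the implicit function theorem, applied to $H(k):W^{1,2}\to W^{-1,2}$. ∎

## References

[AIM] K. Astala, T. Iwaniec, G. Martin, *Elliptic Partial Differential Equations and Quasiconformal Mappings in the Plane*, Princeton University Press, 2009.

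[BS] M. Sh. Birman, T. A. Suslina, The two-dimensional periodic magnetic Hamiltonian is absolutely continuous, *St. Petersburg Math. J.* 9 (1998), 21–32.

[BU] R. M. Brown, G. Uhlmann, Uniqueness in the inverse conductivity problem for nonsmooth conductivities in two dimensions, *Comm. Partial Differential Equations* 22 (1997), 1009–1027.

[FK] N. Filonov, I. Kachkovskiy, On the structure of band edges of 2-dimensional periodic elliptic operators, *Acta Math.* 221 (2018), 59–80; arXiv:1510.04367.

[FKT] J. Feldman, H. Knörrer, E. Trubowitz, *Riemann Surfaces of Infinite Genus*, CRM Monograph Series 20, Amer. Math. Soc., 2003.

[K] I. M. Krichever, Spectral theory of two-dimensional periodic operators and its applications, *Russian Math. Surveys* 44:2 (1989), 145–225.

[L] W. Liu, Irreducibility of the Fermi variety for discrete periodic Schrödinger operators and embedded eigenvalues, *Geom. Funct. Anal.* 32 (2022), 1–30.

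[O] G. de Oliveira, Asymptotics for Fermi curves: small magnetic potential, arXiv:1003.0586.

[R] W. Rudin, *Function Theory in the Unit Ball of $\mathbb C^n$*, Springer, 1980.

[S] M. U. Schmidt, A proof of the Willmore conjecture, preprint, arXiv:math/0203224.

[T] L. E. Thomas, Time dependent approach to scattering from impurities in a crystal, *Comm. Math. Phys.* 33 (1973), 335–343.

[TY] Z. Tao, M. Yang, Band edges of periodic Schrödinger operators are generically isolated and nondegenerate, arXiv:2608.30189.
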